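\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The MaxEnt problem with symmetry constraints\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the quantum MaxEnt problem on a separable Hilbert space for any group of unitary or antiunitary symmetries, finitely many unbounded observables, and any attainable mean values. The maximal entropy is given by a minimization over one multiplier per observable. When it is finite, all maximizing sequences converge to the Gibbs state of the regular part of a group-averaged quadratic form, and we characterize when that state is a maximizer. The regular part is indispensable: three positive observables can have MaxEnt states, at interior data, that lie in no finite-dimensional exponential family. We also prove that the finite-dimensional formula of Losada, Holik, Massri and Plastino extends to infinite dimensions, with bounded multipliers for the symmetry, exactly when the group acts on Hilbert--Schmidt operators with a spectral gap.
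\end{abstract}

\section{Introduction}

The maximum entropy (MaxEnt) principle selects, among the states that reproduce some measured mean values, the one of largest entropy \cite{Jaynes}. Known symmetries of the source can be imposed as further constraints \cite{HMP}. Losada, Holik, Massri and Plastino \cite{LHMP} rewrote these constraints as mean value conditions. For finite-dimensional systems with a finite or connected Lie symmetry group, they obtained an exponential formula for the solution. They left the infinite-dimensional case open. Later work developed the finite-dimensional method for state estimation \cite{Tielas,Corte,Holik24}; see also \cite{Moroder} for permutation symmetry.

Without symmetries, the finite-dimensional problem is understood for all data, including boundary data \cite{Wichmann,Weis}. Early rigorous results in infinite dimensions are in \cite{IU,BO,Ruskai}, and local constraints are treated in \cite{DP}. Shirokov \cite{Shirokov} analyzed a single positive observable, for which a maximizer may already fail to exist. He also showed that maximizing sequences converge on any closed convex set of bounded entropy. In classical probability, Csisz\'ar and Mat\'u\v{s} \cite{CM03,CM12} identified the limit for all data as an exponential density on a face of the moment set. We know of no such description for several non-commuting unbounded observables, even when the group is trivial.

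This work gives three results.
\begin{itemize}
\item Theorem \ref{main} solves the problem with no assumption on the group, on the domains or spectra of the observables, or on the position of the data in the moment set. Corollary \ref{regular} gives checkable conditions for the existence of a maximizer.
\item Theorem \ref{gap} determines when the formula of \cite{LHMP} survives in infinite dimensions. It does for compact groups, and it fails already for the time evolution of two incommensurate oscillators.
\item Theorem \ref{three} shows that the classical description has no literal quantum extension. Both the exponential family and the Pythagorean identity can fail, even when the maximizer exists and the data are interior.
\end{itemize}
Group averaging is standard. The use of faces and finite-dimensional duality follows \cite{BW,CM03,CM12}, and faces of the state space under unbounded constraints are studied in \cite{WS}. The regular part of a form is due to Simon \cite{Simon}. The new point in Theorem \ref{main} is that entropy maximization selects this regular part, on a subspace that is closed only in the form norm.

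Section \ref{s:form} states the problem, and Section \ref{s:mot} works out a case that the finite-dimensional recipe misses. Section \ref{s:main} contains the solution, the spectral gap criterion and the examples. Section \ref{s:concl} concludes.

\section{Principle of maximum entropy}\label{s:form}

Let $\cH$ be a separable Hilbert space and $\cG$ a group of unitary or antiunitary operators on it. States are density operators, $S(\rho)=-\Tr\rho\ln\rho$ is the entropy, and $S(\rho\|\sigma)$ is the relative entropy.

We handle unbounded observables through their quadratic forms, which need not be densely defined. A nonnegative form $f$, set to $+\infty$ off its domain, is closed if and only if it is lower semicontinuous \cite{Simon}. It is then an increasing limit of bounded forms. Hence
\[
f[\rho]=\sum_k f[v_k],\qquad \rho=\sum_k|v_k\rangle\langle v_k|,
\]
does not depend on the decomposition and is affine in $\rho$. If $b$ is a Hermitian form with $|b|\le cf$ on the domain of $f$, then $b+2cf$ is closed. So $b[\rho]=\sum_k b[v_k]$ is also well defined and affine on the states with $f[\rho]<\infty$. Sesquilinear forms are written $b(\phi,\psi)$.

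Given self-adjoint operators $A_1,\dots,A_n$, put
\[
h[\psi]=\|\psi\|^2+\sum_{i=1}^n\big\||A_i|^{1/2}\psi\big\|^2 .
\]
This is a closed form, with domain $\cE$, and the forms of the observables satisfy $|A_i[\psi]|\le h[\psi]$. The condition $h[\rho]<\infty$ says that all $n$ mean values converge absolutely.

\begin{itemize}
\item \textbf{Quantum MaxEnt with symmetries.} Given $a\in\R^n$, maximize $S(\rho)$ over the states such that
\begin{equation}\label{feas}
h[\rho]<\infty,\qquad A_i[\rho]=a_i\quad(1\le i\le n),\qquad g\rho g^{-1}=\rho\quad(g\in\cG).
\end{equation}
\end{itemize}
We call these states \emph{feasible}. Let $C\subset\R^n$ be the convex set of data for which a feasible state exists, and let $s(a)\in[0,\infty]$ be the supremum of the entropy. A \emph{maximizing sequence} consists of feasible states with $S(\rho_m)\to s(a)$.

For $\dim\cH<\infty$ and a connected Lie group with generators $Q_l$, the formula of \cite{LHMP} reads
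\begin{equation}\label{old}
\rho=\frac1Z\exp\Big(-\sum_i\mu_iA_i+\sum_l i[Q_l,Y_l]\Big).
\end{equation}
Here the Hermitian matrix $Y_l$ collects the $(\dim\cH)^2$ multipliers attached to $Q_l$.

We will use the following standard fact \cite{OP}. Let $K$ be self-adjoint on a closed subspace, with $Z=\Tr e^{-K}<\infty$ and $\sigma=e^{-K}/Z$. Every state $\rho$ on that subspace with $K[\rho]<\infty$ has finite entropy, and
\begin{equation}\label{gibbs}
\ln Z+K[\rho]-S(\rho)=S(\rho\|\sigma)\ge\tfrac12\|\rho-\sigma\|_1^2 .
\end{equation}

\section{Motivation: a particle on an interval}\label{s:mot}

Take $\cH=L^2(0,1)$ and let $\cG$ be generated by the reflection $x\mapsto1-x$. Let $A_1$ and $A_2$ be the Neumann and Robin Laplacians with forms
\[
A_1[\psi]=\|\psi'\|^2,\qquad A_2[\psi]=\|\psi'\|^2+|\psi(0)|^2,\qquad\psi\in H^1(0,1).
\]
Suppose that $a_1=a_2>\pi^2$. The eigenvectors of a feasible state, for nonzero eigenvalues, vanish at $0$, and by symmetry also at $1$. On such vectors both forms agree with that of the Dirichlet Laplacian. By \eqref{gibbs}, the MaxEnt state is the Dirichlet Gibbs state of mean energy $a_1$.

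In finite dimensions, boundary data are handled by compressing the observables to the support of the solution. Here the solution is faithful, so that compression changes nothing. Yet its logarithm has form domain $H^1_0(0,1)$, whereas $\mu_1A_1+\mu_2A_2+B$ has form domain $H^1(0,1)$ for $\mu_1+\mu_2>0$ and bounded $B$. The data and the symmetry have changed the boundary conditions. A general solution must therefore keep track of form domains.

\section{Quantum MaxEnt with symmetries}\label{s:main}

\subsection{Arbitrary groups}

Let $\cH_0$ be the closed span of the finite-dimensional $\cG$-invariant subspaces. Take a maximal orthogonal family $\{W_m\}$ of nonzero such subspaces, with projections $P_m$. The projection onto $(\bigoplus W_m)^\perp$ commutes with $\cG$, so by maximality it annihilates every finite-dimensional invariant subspace. Thus $\cH_0=\bigoplus W_m$.

Let $\Gamma$ be the closure of $\cG|_{\cH_0}$ in the product of the groups of unitary or antiunitary maps of the $W_m$. It is a compact metrizable group, acting strongly continuously on $\cH_0$. Write $dg$ for its Haar probability measure. The eigenspaces of an invariant state, for nonzero eigenvalues, are finite-dimensional and invariant. So an invariant state is supported on $\cH_0$ and is $\Gamma$-invariant.

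Define $\bar h[\psi]=\int_\Gamma h[g\psi]\,dg$ on $\cH_0$, and $\bar h=+\infty$ elsewhere. This form is closed by Fatou's lemma, so its domain $\bar\cE$ is a Hilbert space with norm $\bar h^{1/2}$. On $\bar\cE$ we have the Hermitian forms
\[
\bar A_i[\psi]=\int_\Gamma A_i[g\psi]\,dg,\qquad|\bar A_i|\le\bar h,\qquad \bar A=(\bar A_1,\dots,\bar A_n).
\]
For a closed subspace $\cD$ of the Hilbert space $\bar\cE$, let $\cS(\cD)$ be the convex set of states on which the closed form $\bar h|_\cD$ is finite. Equivalently, $\bar h[\rho]<\infty$ and the eigenvectors of $\rho$ with nonzero eigenvalue lie in $\cD$.

\begin{lem}\label{twirl}
A state feasible for $a$ belongs to $\cS(\bar\cE)$ and has $\bar A[\rho]=a$. Conversely, if $\rho\in\cS(\bar\cE)$, then $\bar\rho=\int_\Gamma g\rho g^{-1}dg$ is feasible for the data $\bar A[\rho]$, and $S(\bar\rho)\ge S(\rho)$. Hence $C=\bar A[\cS(\bar\cE)]$ and
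\[
s(a)=\sup\{S(\rho):\rho\in\cS(\bar\cE),\ \bar A[\rho]=a\}.
\]
\end{lem}

\begin{proof}
Let $\rho=\sum_k|v_k\rangle\langle v_k|$ be supported on $\cH_0$. For bounded nonnegative forms $f$ we have $f[\bar\rho]=\sum_k\int f[gv_k]\,dg$. By monotone convergence this holds for closed nonnegative forms. Taking $f=h$ and $f=A_i+2h$ gives $h[\bar\rho]=\bar h[\rho]$ and, when this is finite, $A_i[\bar\rho]=\bar A_i[\rho]$. Invariant states satisfy $\bar\rho=\rho$.

For the entropy, let $\{e_k\}$ be an eigenbasis of $\bar\rho$ and $\eta(x)=-x\ln x$. By concavity,
\[
S(\bar\rho)\ge\int_\Gamma\sum_k\eta\big(\langle e_k,g\rho g^{-1}e_k\rangle\big)\,dg\ge S(\rho),
\]
because the diagonal of a state in any basis has at least the entropy of the state.
\end{proof}

\subsection{Arbitrary data}

Fix $a\in C$. There is a unique face $F$ of $C$ that contains $a$ in its relative interior \cite[Theorem 18.2]{Rock}. From now on,
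\[
\cD=\{\psi\in\bar\cE:\ \bar A[\psi]\in\|\psi\|^2F\}.
\]
If $a$ is in the relative interior of $C$, then $\cD=\bar\cE$.

\begin{lem}\label{face}
The set $\cD$ is a nonzero closed subspace of $\bar\cE$, and
\[
\cS(\cD)=\{\rho\in\cS(\bar\cE):\bar A[\rho]\in F\}.
\]
It is obtained from $\bar\cE$ by passing at most $n$ times to the null space of a nonnegative form $u\cdot(\bar A[\psi]-a\|\psi\|^2)$, with $u\in\R^n$.
\end{lem}

\begin{proof}
Start with $\cD_0=\bar\cE$ and $F_0=C$. Suppose that $F_j\ni a$ is a face of $C$, and that $\cD_j$ is a closed subspace with $\cS(\cD_j)=\{\rho\in\cS(\bar\cE):\bar A[\rho]\in F_j\}$. If $a$ is not in the relative interior of $F_j$, choose $u$ such that $b\mapsto u\cdot(b-a)$ is nonnegative on $F_j$ and not identically zero there. Its zero set $F_{j+1}$ is a face of smaller dimension.

The form $f[\psi]=u\cdot(\bar A[\psi]-a\|\psi\|^2)$ is nonnegative and continuous on $\cD_j$. Its null space $\cD_{j+1}$ is therefore a closed subspace. A state in $\cS(\cD_j)$ has $f[\rho]=0$ exactly when it lies in $\cS(\cD_{j+1})$, which completes the inductive step.

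After at most $n$ steps $F_j=F$. Testing on pure states gives $\cD_j=\cD$. Finally, $\cD\ne0$ because $a\in C$.
\end{proof}

\subsection{The solution}

For $\lambda\in\R^n$, let $q_\lambda$ be the form $\sum_i\lambda_i\bar A_i$ restricted to $\cD$. It need not be closable, even if it is bounded below. When it is bounded below, its \emph{regular part} \cite{Simon} is
\begin{equation}\label{reg}
K_\lambda[\psi]=\inf\Big\{\liminf_m q_\lambda[\psi_m]:\ \psi_m\in\cD,\ \|\psi_m-\psi\|\to0\Big\}.
\end{equation}
This is a closed quadratic form, and $K_\lambda\le q_\lambda$ on $\cD$. We recall why. After adding a constant, assume $q_\lambda\ge\|\cdot\|^2$. Let $\hat\cD$ be the completion of $\cD$ in the norm $q_\lambda^{1/2}$, let $J:\hat\cD\to\cH$ extend the inclusion, and let $P$ project onto $(\ker J)^\perp$. Then $Jx\mapsto\|Px\|_{\hat\cD}^2$ is a closed form below $q_\lambda$. It equals \eqref{reg}, because it is lower semicontinuous and $Px$ is a limit of elements of $\cD$.

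We also write $K_\lambda$ for the associated self-adjoint operator on the closure of $\cD$ in $\cH$. If $q_\lambda$ is closable, then $K_\lambda$ is its closure. Set
\[
Z(\lambda)=\Tr e^{-K_\lambda},
\]
and $Z(\lambda)=\infty$ if $q_\lambda$ is not bounded below.

\begin{lem}\label{var}
For every $\lambda\in\R^n$,
\[
\sup_{\rho\in\cS(\cD)}\big(S(\rho)-q_\lambda[\rho]\big)=\ln Z(\lambda).
\]
\end{lem}

\begin{proof}
If $q_\lambda$ is not bounded below, pure states make the supremum infinite. Assume that it is bounded below. The inequality $\le$ follows from \eqref{gibbs} and $K_\lambda[\rho]\le q_\lambda[\rho]$.

For the converse, take orthonormal vectors $e_1,\dots,e_r$ in the form domain of $K_\lambda$, and probabilities $p_j\propto e^{-K_\lambda[e_j]}$. By \eqref{reg}, there are unit vectors $\psi_{j,m}\in\cD$ with $\psi_{j,m}\to e_j$ and $q_\lambda[\psi_{j,m}]\to K_\lambda[e_j]$. The states $\sum_jp_j|\psi_{j,m}\rangle\langle\psi_{j,m}|$ have rank at most $r$ and converge in norm, so their entropies tend to $-\sum_j p_j\ln p_j$. Thus the supremum is at least $\ln\sum_je^{-K_\lambda[e_j]}$.

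If $K_\lambda$ has discrete spectrum, choose eigenvectors and exhaust the spectrum. Otherwise some bounded interval has an infinite-dimensional spectral subspace. Choosing the $e_j$ there shows that the supremum is infinite.
\end{proof}

\begin{theo}\label{main}
For every group $\cG$, all self-adjoint $A_1,\dots,A_n$ and every $a\in C$,
\begin{equation}\label{dual}
s(a)=\min_{\lambda\in\R^n}\big(\lambda\cdot a+\ln Z(\lambda)\big).
\end{equation}
Suppose that this value is finite. Let $\lambda$ be any minimizer, and put
\begin{equation}\label{sol}
\sigma=\frac{e^{-K_\lambda}}{Z(\lambda)},
\end{equation}
extended by zero on $\cD^\perp$. Then the following statements hold.
\begin{enumerate}
\item[(i)] Every feasible state $\rho$ satisfies
\begin{equation}\label{pyth}
s(a)-S(\rho)=S(\rho\|\sigma)+(q_\lambda-K_\lambda)[\rho],
\end{equation}
and both terms on the right are nonnegative.
\item[(ii)] Every maximizing sequence converges to $\sigma$ in relative entropy and in trace norm. The state $\sigma$ is invariant and does not depend on the minimizer $\lambda$.
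\item[(iii)] A MaxEnt state exists if and only if $\sigma$ is feasible and $K_\lambda[\sigma]=\lambda\cdot a$. It is then unique and equal to $\sigma$. In that case every eigenvector $e$ of $K_\lambda$, with eigenvalue $E$, lies in $\cD$ and satisfies
\[
\sum_i\lambda_i\bar A_i(\phi,e)=E\langle\phi,e\rangle\qquad\text{for all }\phi\in\cD .
\]
\end{enumerate}
\end{theo}

\begin{proof}
By Lemmas \ref{twirl} and \ref{face}, for $b\in F$ we have
\[
s(b)=\sup\{S(\rho):\rho\in\cS(\cD),\ \bar A[\rho]=b\}.
\]
So $s$ is concave on $F$, and Lemma \ref{var} gives
\begin{equation}\label{leg}
\ln Z(\lambda)=\sup_{b\in F}\big(s(b)-\lambda\cdot b\big).
\end{equation}
This proves the inequality $\le$ in \eqref{dual}, and proves \eqref{dual} if $s(a)=\infty$.

Let $s(a)<\infty$. For each $b\in F$ we can write $a=tb+(1-t)b'$ with $b'\in F$ and $0<t<1$. Hence $ts(b)\le s(a)$, and $s$ is finite on $F$. A finite concave function has a supergradient $\lambda$ at every relative interior point of its domain \cite[Theorem 23.4]{Rock}. For a supergradient at $a$, the supremum in \eqref{leg} is attained at $b=a$. This proves \eqref{dual}.

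Now let $\lambda$ be any minimizer. A feasible $\rho$ lies in $\cS(\cD)$ and has $q_\lambda[\rho]=\lambda\cdot a$. Therefore
\[
s(a)-S(\rho)=\ln Z(\lambda)+q_\lambda[\rho]-S(\rho),
\]
and \eqref{gibbs} gives (i). Along a maximizing sequence, (i) forces $S(\rho_m\|\sigma)\to0$, and so $\|\rho_m-\sigma\|_1\to0$. The other claims in (ii) follow because $\sigma$ is the limit of this sequence of invariant states.

A feasible state is a maximizer exactly when both terms in \eqref{pyth} vanish, which is the criterion in (iii). In that case $\sigma\in\cS(\cD)$, and the nonnegative form $q_\lambda-K_\lambda$ vanishes on each eigenvector $e$. The Cauchy--Schwarz inequality gives $q_\lambda(\phi,e)=K_\lambda(\phi,e)=E\langle\phi,e\rangle$.
\end{proof}

Under the following hypotheses no regularization is needed and the maximum is attained.

\begin{coro}\label{regular}
Suppose that each $A_i$ is bounded below or bounded above, and that $Z$ is finite in a neighbourhood of a minimizer $\lambda$ of \eqref{dual}. Then $q_\lambda$ is closed and \eqref{sol} is the MaxEnt state.

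These hypotheses hold for every $\cG$ and every $a\in C$ if $A_1\ge0$, $\Tr e^{-\beta A_1}<\infty$ for all $\beta>0$, and $A_2,\dots,A_n$ are bounded.
\end{coro}

\begin{proof}
Choose $\epsilon\in\{\pm1\}^n$ so that each $\epsilon_iA_i$ is bounded below. Then $\bar h\le\epsilon\cdot\bar A+c\|\cdot\|^2$ for some $c$. For small $\delta>0$ the form $q_{\lambda-\delta\epsilon}$ is bounded below, so $q_\lambda\ge\delta\bar h-c'\|\cdot\|^2$. Thus $q_\lambda$ is closed on $\cD$.

The function $t\mapsto t\lambda\cdot a+\ln\Tr e^{-tK_\lambda}$ is finite near $t=1$ and is minimal there. Differentiating gives $K_\lambda[\sigma]=\lambda\cdot a$. In particular, $\sigma\in\cS(\cD)$.

It remains to check the mean values. Choose $c''$ with $K_\lambda+c''\ge1$, put $R=(K_\lambda+c'')^{1/2}$, and let $\rho_m$ be a maximizing sequence. Then
\[
\|R\rho_m^{1/2}\|_2^2=\lambda\cdot a+c''=\|R\sigma^{1/2}\|_2^2 .
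\]
The Powers--St{\o}rmer inequality gives $\rho_m^{1/2}\to\sigma^{1/2}$ in Hilbert--Schmidt norm. Hence $R\rho_m^{1/2}\to R\sigma^{1/2}$ weakly, and therefore in norm. On $\cD$ we can write $\bar A_i[\psi]=\langle R\psi,B_iR\psi\rangle$ with $B_i$ bounded. It follows that $\bar A_i[\sigma]=\lim\bar A_i[\rho_m]=a_i$. So $\sigma$ is feasible, and Theorem \ref{main}(iii) applies.

For the last assertion, let $\lambda_1>0$. Lemmas \ref{twirl} and \ref{var} and \eqref{gibbs} give
\[
\ln Z(\lambda)\le\ln\Tr e^{-\lambda_1A_1}+\sum_{i\ge2}|\lambda_i|\,\|A_i\|<\infty .
\]
If $\dim\cD<\infty$, then $Z$ is finite everywhere. Otherwise $Z(\lambda)=\infty$ for $\lambda_1\le0$, because $q_\lambda$ is then bounded above. In both cases $\{Z<\infty\}$ is nonempty and open.
\end{proof}

\subsection{Lie groups and finitely generated groups}

Formula \eqref{sol} has no multipliers for the symmetry. We now ask when it can be put in the form \eqref{old}.

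Suppose that $\cG$ is generated by finitely many unitaries $U_k$ and finitely many one-parameter groups $e^{itQ_l}$. A state of the form \eqref{old} is faithful, so we assume $\cH=\cH_0$. We also assume $\dim\cH=\infty$. Let $\Omega$ consist of the identity, the $U_k^{\pm1}$, and the $e^{itQ_l}$ with $|t|\le1$. For $p=1,2$ define
\[
\omega_p(T)=\sup_{g\in\Omega}\|gTg^\dagger-T\|_p,\qquad\bar T=\int_\Gamma gTg^\dagger\,dg .
\]
The group has a \emph{spectral gap} if, for some $\kappa$ and all Hermitian Hilbert--Schmidt operators $X$,
\begin{equation}\label{L2}
\|X-\bar X\|_2\le\kappa\,\omega_2(X).
\end{equation}
The relation of this property to invariant states is studied in \cite{LiNg}.

A \emph{symmetry term} is an operator
\[
B=\sum_k\big(U_k^\dagger X_kU_k-X_k\big)+\sum_l i[Q_l,Y_l],
\]
where $X_k$, $Y_l$ and $B_l=i[Q_l,Y_l]$ are bounded and Hermitian. The commutator is understood in the sense that
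\[
e^{itQ_l}Y_le^{-itQ_l}-Y_l=\int_0^te^{iuQ_l}B_le^{-iuQ_l}\,du .
\]
The first sum in $B$ is the Hermitian version of the terms used in \cite{LHMP} for finite groups.

Call a problem \emph{standard} if $A_1\ge0$ commutes with $\cG$, $\Tr e^{-\beta A_1}<\infty$ for all $\beta>0$, the other observables are bounded, and $a$ is in the relative interior of $C$. By Corollary \ref{regular}, its MaxEnt state is
\begin{equation}\label{std}
\sigma=\frac1Z\exp\Big(-\lambda_1A_1-\sum_{i\ge2}\lambda_i\bar A_i\Big).
\end{equation}

We first move the gap condition to the trace norm. The use of the Mazur map for this purpose goes back to \cite{BFGM}.

\begin{lem}\label{mazur}
There is a spectral gap if and only if, for some $\kappa'$ and all Hermitian trace-class operators $T$,
\begin{equation}\label{L1}
\|T-\bar T\|_1\le\kappa'\omega_1(T).
\end{equation}
\end{lem}

\begin{proof}
For $p=1,2$, consider the following property of the Hermitian part of the unit ball of the Schatten class: if $\omega_p(T_m)\to0$, then the distance from $T_m$ to the invariant elements of the ball tends to zero. The inequality for $p$ implies this property, because averaging is a contraction. If the inequality fails, there are $T_m$ with $\|T_m\|_p=1$, $\bar T_m=0$ and $\omega_p(T_m)\to0$. They are at distance at least $1/2$ from every invariant operator, so the property fails too.

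The map $X\mapsto X|X|$ is a bijection from the ball for $p=2$ onto the ball for $p=1$, and it commutes with unitary conjugation. It is Lipschitz, and its inverse is $\frac12$-H\"older \cite{Ricard}. So the two properties are equivalent.
\end{proof}

\begin{theo}\label{gap}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The group has a spectral gap.
\item[(b)] In every standard problem, the MaxEnt state is proportional to $\exp(-\sum_i\mu_iA_i+B)$ for some $\mu\in\R^n$ and some symmetry term $B$.
\item[(c)] In every standard problem there is a constant $c$ such that
\[
S(\rho)\le s(a)+c\,\omega_1(\rho)
\]
for all states $\rho$ with mean values $a$, whether invariant or not.
\end{enumerate}
\end{theo}

\begin{proof}
(a)$\Rightarrow$(b). For Hermitian trace-class $T$, write $\alpha^l_tT=e^{-itQ_l}Te^{itQ_l}$ and $R_lT=\int_0^\infty e^{-t}\alpha^l_tT\,dt$. Since
\[
\alpha_t^lR_lT-R_lT=\int_0^t\alpha^l_u(R_lT-T)\,du,
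\]
we have $\|\alpha^l_tT-T\|_1\le3\|R_lT-T\|_1$ for $|t|\le1$. Let $\delta T$ be the tuple of all the operators $U_kTU_k^\dagger-T$ and $R_lT-T$, normed by the sum of the trace norms. For bounded Hermitian $A$, \eqref{L1} gives
\[
|\Tr T(A-\bar A)|=|\Tr(T-\bar T)A|\le3\kappa'\|A\|\,\|\delta T\| .
\]
By the Hahn--Banach theorem there are bounded Hermitian $X_k$ and $V_l$ with
\[
A-\bar A=\sum_k(U_k^\dagger X_kU_k-X_k)+\sum_l(Y_l-V_l),\qquad Y_l=\int_0^\infty e^{-t}e^{itQ_l}V_le^{-itQ_l}\,dt .
\]
As $Y_l-V_l=i[Q_l,Y_l]$, the operator $A-\bar A$ is a symmetry term. Apply this to $A=\sum_{i\ge2}\lambda_iA_i$ in \eqref{std}.

(b)$\Rightarrow$(c). The identity
\[
B_l=\int_0^1\big(B_l-e^{itQ_l}B_le^{-itQ_l}\big)\,dt+e^{iQ_l}Y_le^{-iQ_l}-Y_l
\]
shows that $|\Tr\rho B|\le c\,\omega_1(\rho)$, with $c=\sum_k\|X_k\|+\sum_l(\|B_l\|+\|Y_l\|)$. In particular, $\Tr\sigma B=0$. Using \eqref{gibbs} for $\rho$ and for $\sigma$, we get $S(\rho)\le S(\sigma)-\Tr\rho B$.

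(c)$\Rightarrow$(a). Let $A$ be bounded and Hermitian, with $\bar A=0$. Consider the observables
\[
A_1=\sum_{m\ge1}E_mP_m,\quad E_m=m+\dim W_m,\qquad A_2=A+P_1 .
\]
Let $a$ be their mean values in $\sigma\propto\exp(-A_1-P_1)$. The invariant states $P_m/\dim W_m$ have data $(E_1,1)$ for $m=1$ and $(E_m,0)$ for $m\ge2$. Three of these points are affinely independent, and $\sigma$ gives all of them positive weight. So $a$ is interior and the problem is standard. By \eqref{gibbs}, its solution is $\sigma$. Affine independence also gives a real combination $M$ of three of the $P_m$ with $\Tr M=\Tr MA_1=0$ and $\Tr MP_1=1$.

Let $T$ be Hermitian and supported on finitely many $W_m$, with $\bar T=0$. Put $T'=T-\Tr(TA)M$. Then $\Tr T'=\Tr T'A_1=\Tr T'A_2=0$. For small $|t|$, the operator $\rho_t=\sigma+tT'$ is thus a state with mean values $a$, and $\omega_1(\rho_t)=|t|\,\omega_1(T)$. Moreover,
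\[
\frac{d}{dt}S(\rho_t)\Big|_{t=0}=\Tr T'(A_1+P_1)=-\Tr TA .
\]
Condition (c), for both signs of $t$, gives $|\Tr TA|\le c_A\,\omega_1(T)$.

Now replace $T$ by $T-\bar T$ and $A$ by $A-\bar A$, and use density. For each bounded Hermitian $A$, we find that $\Tr(T-\bar T)A$ is bounded on the set of Hermitian trace-class $T$ with $\omega_1(T)\le1$. The uniform boundedness principle gives \eqref{L1}.
\end{proof}

\begin{coro}\label{groups}
\leavevmode
\begin{enumerate}
\item[(i)] Conditions (a)--(c) hold if $\cG$ is compact in the strong operator topology.
\item[(ii)] For $\cG=\{e^{itQ}\}$, they hold if and only if the distinct eigenvalues of $Q$ are uniformly separated.
\item[(iii)] Let $L$ be a connected Lie group, and let the $Q_l$ represent a basis of its Lie algebra. The conditions hold in every strongly continuous unitary representation with $\cH=\cH_0$ if and only if $L$ has no nonzero continuous homomorphism to $\R$.
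\end{enumerate}
\end{coro}

\begin{proof}
(i) The compact sets $\Omega^r$ cover $\cG$. By Baire's theorem one of them has an interior point, and by compactness $\cG=\Omega^r$ for some larger $r$. Then \eqref{L2} holds with $\kappa=r$.

(ii) Conjugation multiplies the matrix elements of $X$, in an eigenbasis of $Q$, by phases $e^{it\nu}$, where $\nu$ is a difference of eigenvalues. Averaging keeps the elements with $\nu=0$. If the nonzero $\nu$ stay away from zero, so does $\int_0^1|e^{it\nu}-1|^2dt=2(1-\nu^{-1}\sin\nu)$, and \eqref{L2} follows. Otherwise \eqref{L2} fails for $X=|e\rangle\langle e'|+|e'\rangle\langle e|$, where $e,e'$ are eigenvectors with distinct but arbitrarily close eigenvalues.

(iii) Given a nonzero homomorphism $\chi:L\to\R$, let $g\in L$ act on $\ell^2$ by $e_m\mapsto e^{i\chi(g)/m}e_m$. Then (ii) shows that there is no gap.

Conversely, let $N$ be the kernel of a representation with $\cH=\cH_0$. The group $L/N$ is connected and locally compact, and its finite-dimensional continuous unitary representations separate points. By the Freudenthal--Weil theorem, such a group is the product of some $\R^d$ and a compact group \cite[16.4.6]{Dix}. If $L$ has no nonzero homomorphism to $\R$, then $d=0$, and (i) applies.
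\end{proof}

\subsection{Examples}

\begin{itemize}
\item \textbf{Two qubits.} In the last example of \cite{LHMP}, the symmetry is the rotation of the first qubit about the $z$ axis, and $A_1=\sigma_{1x}+\sigma_{2x}$. Here $\bar A_1=\sigma_{2x}$ and $C=[-1,1]$. One multiplier replaces nine, and the solution is $(I+a\sigma_{2x})/4$. For $a=\pm1$ it has rank two, so it is not of the form \eqref{old}. Theorem \ref{main} covers these data, with $\cD$ an eigenspace of $\sigma_{2x}$.

\item \textbf{Two oscillators.} Let $Q=N_1+\theta N_2$, where $N_1,N_2$ are number operators and $\theta>0$. The invariant states are the stationary ones, and \eqref{std} solves every standard problem. The differences of eigenvalues form the group $\mathbb Z+\theta\mathbb Z$. By Corollary \ref{groups}(ii), formula \eqref{old} with a bounded symmetry term solves every standard problem if and only if $\theta$ is rational.

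\item \textbf{A particle on a circle.} In the commutative setting, an information projection under finitely many mean value constraints has a logarithm in the span of the constraints, on its support. It also satisfies the Pythagorean identity \cite{Csiszar}. The next theorem shows that both properties fail for density operators, already for the trivial group.
\end{itemize}

\begin{theo}\label{three}
On $L^2(\mathbb T)$ there are three positive self-adjoint operators with a common form domain $\cE$, and interior points $a^{(j)}$ of $C$, $j\ge2$, with the following properties.
\begin{enumerate}
\item[(i)] The MaxEnt states $\sigma_j$ for the data $a^{(j)}$ exist and are faithful. The forms of the operators $\ln\sigma_j$ are finite and linearly independent on $\cE$.
\item[(ii)] For each $j$, some feasible state $\rho$ has $S(\sigma_j)-S(\rho)>S(\rho\|\sigma_j)$.
\end{enumerate}
\end{theo}

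\begin{proof}
\emph{The states.} Let $p=-i\,d/dx$, with eigenbasis $e_m$, $m\in\mathbb Z$. Choose nonzero smooth real functions $\varphi_j$, $j\ge1$, with disjoint supports in a fixed half-circle and with $|\varphi_j|,|\varphi_j'|\le1$. Put
\[
V_j=e^{i\varphi_j},\qquad H_j=V_jp^2V_j^\dagger=(p-\varphi_j')^2,\qquad\sigma_j=e^{-H_j}/Z,\qquad Z=\sum_me^{-m^2}.
\]
With $\|\psi\|_*=\|p\psi\|+\|\psi\|$, we have
\[
|H_j(\phi,\psi)|\le\|\phi\|_*\|\psi\|_*,\qquad\|V_jf\|_*\le3\|e^{p^2/4}f\|.
\]

\emph{The domain.} For a sequence $(f_k)_{k\ge1}$ in the domain of $e^{p^2/4}$ and $j\in\mathbb Z$, set
\[
\psi_k=V_kf_k,\qquad w_k=54\cdot2^k\|e^{p^2/4}f_k\|^2,\qquad N_j=\sum_{k\ge1}(j-k)^2w_k .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Big(\sum_k|j-k|\,\|\psi_k\|_*\Big)^2\le N_j/6 .
\end{equation}
Let $\cE$ be the set of sums $\psi=\sum_k\psi_k$ with $N_0<\infty$. It is a dense subspace of $H^1(\mathbb T)$, because it contains all $V_1e_m$.

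The sequence $(f_k)$ is determined by $\psi$. Indeed, suppose that $\psi=0$. The sum $\sum_kf_k$ lies in the domain of $e^{p^2/4}$, so it is real analytic. It vanishes on the other half-circle, and hence everywhere. On the support of $\varphi_k$ we then have $(V_k-1)f_k=0$. So the analytic function $f_k$ vanishes on an open set, and $f_k=0$. Consequently $\cE$ is a Hilbert space with norm $N_0^{1/2}$, continuously embedded in $L^2$.

\emph{The observables.} For real $t$ define a Hermitian form on $\cE$ by
\[
b_t[\psi]=\sum_k(t-k)^2w_k+\sum_{k,l}M^t_{kl}(\psi_k,\psi_l),
\]
where
\[
M^t_{kk}=H_k,\qquad M^t_{kl}=M^t_{lk}=\frac{(t-l)H_k-(t-k)H_l}{k-l}\quad(k\ne l).
\]
The sums converge absolutely by \eqref{cs}, and $b_t$ is a quadratic polynomial in $t$.

Put $H_j=0$ for integers $j\le0$. For every integer $j$, the form $M^j_{kl}-H_j$ vanishes if $k=j$ or $l=j$. Otherwise its norm with respect to $\|\cdot\|_*$ is at most $|j-k|+|j-l|+1\le3|j-k|\,|j-l|$. By \eqref{cs},
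\begin{equation}\label{sand}
\tfrac12N_j\le b_j[\psi]-H_j[\psi]\le\tfrac32N_j\qquad(j\in\mathbb Z).
\end{equation}
For $j\le0$, $N_j$ is equivalent to $N_0$. So $b_0,b_{-1},b_{-2}$ are positive closed forms with domain $\cE$. Let $A_1,A_2,A_3$ be their operators. By polynomial interpolation, every $b_t$ is a linear combination of these three forms.

\emph{Maximality.} Let $j\ge1$. The eigenvectors $V_je_m$ of $\sigma_j$ lie in $\cE$. On them, $N_j=0$ and $N_0=54\,j^22^je^{m^2/2}$. Hence $h[\sigma_j]<\infty$ and $b_j[\sigma_j]=H_j[\sigma_j]$. Let $a^{(j)}$ be the mean values of $\sigma_j$. Any state $\rho$ with these mean values has $b_j[\rho]=b_j[\sigma_j]$, so \eqref{gibbs} gives
\begin{equation}\label{ex}
S(\sigma_j)-S(\rho)=S(\rho\|\sigma_j)+(b_j-H_j)[\rho].
\end{equation}
The right side is nonnegative by \eqref{sand}. Thus $\sigma_j$ is the MaxEnt state.

\emph{The data are interior.} Write $b_t=\alpha+t\beta+t^2\gamma$, and let $j\ge2$. If $a^{(j)}$ were not interior, some form
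\[
f=c_0\|\cdot\|^2+c_1\alpha+c_2\beta+c_3\gamma,\qquad(c_1,c_2,c_3)\ne0,
\]
would be nonnegative on $\cE$ and vanish on all $V_je_m$. We compute
\[
f[V_ke_m]=c_0+c_1m^2+54\cdot2^ke^{m^2/2}\,(c_1k^2-2c_2k+c_3).
\]
Vanishing for $k=j$ and all $m$ forces $c_0=c_1=0$ and $c_3=2jc_2$. Nonnegativity for $k=j-1$ and $k=j+1$ then forces $c_2=0$, a contradiction.

\emph{Conclusion.} Suppose that a finite combination $c_0\|\cdot\|^2+\sum_jc_jH_j$ vanishes on $\cE$. By density it vanishes on $H^1(\mathbb T)$, so the corresponding differential operator is zero. Its first-order coefficient is $-2\sum_jc_j\varphi_j'$. Since the supports are disjoint, every $c_j$ with $j\ge1$ is zero. As $-\ln\sigma_j=H_j+\ln Z$, this proves (i).

For (ii), take the unit vector $\psi=V_1e_0$, for which $N_j>0$. Since $a^{(j)}$ is interior, some feasible state has the form $\rho=\varepsilon|\psi\rangle\langle\psi|+(1-\varepsilon)\rho'$ with $\varepsilon>0$. By \eqref{sand}, the last term of \eqref{ex} is then positive.
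\end{proof}

If a minimizing form $q_\lambda$ for $a^{(j)}$ is closable, then $\ln\sigma_j$ lies, as a form on $\cE$, in the span of $A_1,A_2,A_3$ and the identity. By (i), this can happen for at most four values of $j$. So the regular part in \eqref{sol} cannot be replaced by a closure. By (ii), the last term in \eqref{pyth} cannot be dropped.

Three is the least number of positive observables for which (i) can occur. With two, the multipliers for which $q_\lambda$ is bounded below form a convex cone in $\R^2$. In its interior $q_\lambda$ is closed, by the first step in the proof of Corollary \ref{regular}. Its boundary consists of at most two rays, and $K_{t\lambda}=tK_\lambda$ for $t>0$. The logarithms of the MaxEnt states at interior data therefore span a space of forms of dimension at most five.

\section{Conclusions}\label{s:concl}

We have solved the infinite-dimensional problem left open in \cite{LHMP}, for any symmetry group and any finite set of observables. The solution has three steps: average the forms over the group, restrict them to the subspace selected by the data, and take the regular part of a linear combination. This gives the maximal entropy in all cases. When that entropy is finite, it also gives the limit of all maximizing sequences and an exact criterion for attainment.

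Two features of the finite-dimensional theory do not carry over in general. Bounded multipliers for the symmetry exist in all standard problems only when there is a spectral gap, which is also the condition for the entropy to grow at most linearly under symmetry breaking. And MaxEnt states need not lie in a finite-dimensional exponential family, even when they exist and the data are interior. Our duality argument uses that there are finitely many mean value constraints; it does not cover infinite families such as a prescribed position density.

\end{document}
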